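\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Twisted linear periods of arbitrary signature]{Twisted Linear Periods of Arbitrary Signature for Unitary Representations}
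\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-Archimedean local field of characteristic zero. For all $p$, $q$ and every character $\chi$ of $\GL_p(F)\times\GL_q(F)$, we determine which irreducible unitary representations of $\GL_{p+q}(F)$ carry a nonzero $\chi$-equivariant linear form. The classification holds for all irreducible products of essentially Speh representations. We also classify the distinguished standard modules, which gives a necessary condition for the distinction of any irreducible representation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $F$ be a non-Archimedean local field of characteristic zero. Put $G_n=\GL_n(F)$ and $\nu=|\det|$. For $n=p+q$, let $H_{p,q}=G_p\times G_q$ be the block diagonal subgroup of $G_n$. Its characters have the form $\chi=\chi_1\boxtimes\chi_2$, where $\chi_1,\chi_2$ are characters of $F^\times$ composed with the determinant. A smooth complex representation $\pi$ of $G_n$ is \emph{$(H_{p,q},\chi)$-distinguished} if $\Hom_{H_{p,q}}(\pi,\chi)\neq0$.

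For irreducible $\pi$ this space has dimension at most one. This is due to Jacquet and Rallis \cite{JR} for trivial $\chi$, and to Li, Lu and Xiao \cite{LLX} in general. The existence of periods for generic representations is studied in \cite{MatBF,ALMSY,Lu,Geng}; such periods require $|p-q|\leq1$. For $p=1$ see \cite{Sharma} and the references there. Yang \cite[Theorems 1.1 and 1.2]{Yang} classified the distinguished unitary representations when $p=q$ and $\chi$ is trivial, in terms of distinguished discrete series. We remove both restrictions, and we also allow a larger class of representations.

Put $\eta=\chi_1\chi_2$, and $\pi^*=\pi^\vee\otimes(\eta\circ\det)$ for irreducible $\pi$. We call $\pi$ \emph{self-dual} if $\pi\cong\pi^*$. For an essentially square-integrable $\Delta$, the \emph{essentially Speh} representation $\Sp(\Delta,k)$ is the irreducible quotient of $\nu^{(k-1)/2}\Delta\times\cdots\times\nu^{(1-k)/2}\Delta$. For a character $\xi$ of $F^\times$, $\Sp(\xi,k)$ is the character $\xi\one_k=\xi\circ\det$ of $G_k$.

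We call $\Delta$ \emph{symplectic} if its degree is even and it has a nonzero $\eta$-twisted Shalika period (see \S\ref{sec:shalika}). When $\eta$ is a square, this means that its Langlands parameter is symplectic with similitude $\eta$; see \cite{MatSh} and the references there. A family of essentially Speh representations is \emph{symplectic} if it can be divided into pairs $\{R,R^*\}$ and single members $\Sp(\Delta,k)$ with $\Delta$ symplectic.

Let $\gamma,\gamma'$ be characters of $F^\times$. We say that $\xi\one_k$ \emph{leads from $\gamma$ to $\gamma'$} in each of the following cases:
\begin{equation}\label{eq:edges}
\begin{aligned}
(\gamma,\gamma')&=(\nu^{k/2}\xi,\ \nu^{-k/2}\xi)&&\text{(descending)};\\
(\gamma,\gamma')&=(\nu^{-k/2}\xi^*,\ \nu^{k/2}\xi^*)&&\text{(ascending)};\\
(\gamma,\gamma')&=(\nu^{c}\xi,\ \nu^{-c}\xi),&&\xi=\xi^*,\quad c\in \tfrac k2+\BZ,\quad |c|\leq \tfrac k2.
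\end{aligned}
\end{equation}
A \emph{path} from $\gamma_0$ to $\gamma_r$ is a sequence of characters $Z_1,\dots,Z_r$, $r\geq0$, together with vertices $\gamma_j$ such that $Z_j$ leads from $\gamma_{j-1}$ to $\gamma_j$.

\begin{thm}\label{thm:main}
Let $p$, $q$ and $\chi$ be arbitrary. Let $\pi=R_1\times\cdots\times R_t$ be an irreducible representation of $G_{p+q}$, with each $R_j$ essentially Speh. Then $\pi$ is $(H_{p,q},\chi)$-distinguished if and only if $R_1,\dots,R_t$ can be divided, after reordering, into a symplectic family and a path from $\nu^{(p-q)/2}\chi_1$ to $\nu^{(q-p)/2}\chi_1$.
\end{thm}

By \cite{Tadic} and \cite{Zel}, the theorem applies to every irreducible representation that is unitary or generic. When $\pi$ and $\eta$ are unitary, the paths are easy to list.

\begin{cor}\label{cor:unitary}
Let $p\leq q$, let $\eta$ be unitary, and let $\pi$ be an irreducible unitary representation of $G_{p+q}$. Below, $\pi_0$ denotes an irreducible unitary product of a symplectic family, possibly empty.
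\begin{enumerate}
\item Suppose $\chi=\nu^a\xi\boxtimes\nu^{-a}\xi$ with $2a\in\BZ$ and $a(q-p)=0$. Then $\pi$ is $(H_{p,q},\chi)$-distinguished if and only if
\[
\pi\cong\pi_0\times\xi\one_{k_1}\times\cdots\times\xi\one_{k_r},\qquad k_j\in q-p+2|a|+2\BZ_{\geq0},
\]
where $r$ is odd if $p<q$, even if $a\neq0$, and arbitrary otherwise.
\item Suppose $p=q$ and $\chi_1\chi_2^{-1}\notin\nu^{\BZ}$. Then $\pi$ is $(H_{p,q},\chi)$-distinguished if and only if $\pi\cong\pi_0$.
\item Suppose $p<q$ and $\chi_1\neq\chi_2$. Then $\pi$ is $(H_{p,q},\chi)$-distinguished if and only if $\chi_2$ is unitary and $\pi\cong\pi_0\times\chi_2\one_{q-p}$.
\end{enumerate}
\end{cor}

Yang's theorems are the case $p=q$, $a=0$, $\xi=\one$ of (1). As a new example, $\one_3\times\one_5\times\one_7$ has a nonzero invariant form for $H_{7,8}$ and for $H_{6,9}$, but not for $H_{5,10}$.

\begin{cor}\label{cor:shalika}
An irreducible product $R_1\times\cdots\times R_t$ of essentially Speh representations, of even degree, has a nonzero $\eta$-twisted Shalika period if and only if the family $R_1,\dots,R_t$ is symplectic.
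\end{cor}

Our second theorem concerns all Langlands data. Call a multisegment \emph{symplectic} if it is a sum of pairs $\Delta+\Delta^*$ and of symplectic segments.

\begin{thm}\label{thm:standard}
Let $p\leq q$ and let $\chi$ be arbitrary. The standard module of $G_{p+q}$ attached to a multisegment $\fm$ is $(H_{p,q},\chi)$-distinguished if and only if $\fm$ is the sum of a symplectic multisegment and the multisegment of $\chi_2\one_{q-p}$.
\end{thm}

In particular, every irreducible $(H_{p,p},\chi)$-distinguished representation is self-dual. This settles the point raised in \cite[Remark 3.4]{Yang}. For a distinguished irreducible representation, the fact that $\fm$ contains the multisegment of $\chi_2\one_{q-p}$ can also be read off from the theta correspondence \cite{Lu,Min}.

The condition of Theorem \ref{thm:standard} is not sufficient for distinction of the Langlands quotient, as $\one_1\times\one_3$ and $(H_{2,2},\one)$ show. For irreducible representations outside Theorem \ref{thm:main} we obtain only this necessary condition, and not a classification.

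\subsection{Remarks on the method of the proof}

Theorem \ref{thm:standard} is proved by applying the geometric lemma to an extremal segment, as is done for other symmetric pairs in \cite{Gur,Suz}. Here the geometric lemma leaves some unwanted orbits, which we exclude by restricting to a mirabolic subgroup.

For Theorem \ref{thm:main} we show that distinction passes to the shifted highest derivative. Matringe \cite{MatU} used this strategy for Galois periods of unitary representations, and Yang used it for a single Speh representation. The difficulty is to exclude the other derivatives. For unitary representations one has the positivity of their central exponents, which goes back to Bernstein \cite{Ber}. We replace it by the positivity of the Euler form of a quiver of type $A$, and we use the two mirabolic subgroups attached to the two blocks of $H_{p,q}$ together. A related asymmetry of derivatives appears in \cite{Chan}. From \cite{Yang} we use the orbit computations and a mirabolic formula, but not the classification.

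Sections \ref{sec:prelim} and \ref{sec:dist} contain preliminaries. Section \ref{sec:standard} treats standard modules, Section \ref{sec:descent} treats highest derivatives, and Section \ref{sec:class} completes the classification.

\section{Preliminaries}\label{sec:prelim}

We fix $\eta$ throughout. Let $\mathscr C$ be the set of irreducible supercuspidal representations of all $G_d$, $d\geq1$. For $\rho\in\mathscr C$ of degree $d$ and central character $\omega_\rho$, define its \emph{exponent} by $|\omega_\rho|=|\eta|^{d/2}\nu^{d\ex(\rho)}$. Then $\ex(\nu^c\rho)=\ex(\rho)+c$ and $\ex(\rho^*)=-\ex(\rho)$.

\subsection{Langlands classification}

A segment is a set $\Delta=[\rho,\nu^l\rho]=\{\rho,\nu\rho,\dots,\nu^l\rho\}\subset\mathscr C$. Its \emph{beginning} is $\rho$ and its \emph{end} is $\nu^l\rho$; we write $[\rho]$ if $l=0$. We identify $\Delta$ with the essentially square-integrable quotient of $\rho\times\cdots\times\nu^l\rho$. We write $\Delta\prec\Delta'$ if $\Delta\cup\Delta'$ is a segment and $\Delta$ begins and ends strictly before $\Delta'$.

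Multisegments are viewed as nonnegative elements of the free abelian group on segments. If $\fm=\Delta_1+\dots+\Delta_t$ with $\Delta_i\not\prec\Delta_j$ for $i<j$, then $\lambda(\fm)=\Delta_1\times\cdots\times\Delta_t$ is the standard module of $\fm$, and $\rL(\fm)$ is its unique irreducible quotient. One obtains such an order by making the exponents of the ends nonincreasing, or by making the mean exponents nonincreasing.

\subsection{Jacquet modules and derivatives}

A \emph{cut} divides a segment $\Delta$ into a lower part $\Delta^\dn$ and an upper part $\Delta^\up$, either of which may be empty. We use the following facts.
\begin{itemize}
\item[(a)] The Jacquet modules of $\Delta_1\times\cdots\times\Delta_t$ for maximal parabolic subgroups are filtered by the representations $\prod_j\Delta_j^\up\otimes\prod_j\Delta_j^\dn$. Its Bernstein--Zelevinsky derivatives are filtered by the $\prod_j\Delta_j^\up$. The factors keep their order \cite{BZ,Zel}.
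\item[(b)] Derivatives of products obey the Leibniz rule \cite[Corollary 4.6]{BZ}. The highest derivative of an irreducible representation is irreducible \cite[Theorem 8.1]{Zel}.
\item[(c)] Let $\fm=\sum_j[\nu^{a_j}\rho,\nu^{b_j}\rho]$ be a ladder, that is, let the integers $a_j$ and $b_j$ be strictly decreasing. The constituents of the derivatives of $\rL(\fm)$ are obtained by replacing $a_j$ by $a_j'$, where $a_j\leq a_j'\leq b_j+1$, and $a_j'<a_{j-1}$ for $j>1$ \cite[Theorem 14]{LM}.
\item[(d)] For a ladder $\fm$, the kernel of $\lambda(\fm)\to\rL(\fm)$ is the sum of the images of the $\lambda(\fm_j)$. Here $\fm_j$ is obtained by replacing consecutive segments $\Delta_{j+1}\prec\Delta_j$ by their union and intersection \cite[Theorem 1]{LM}.
\end{itemize}

\subsection{Products of essentially Speh representations}\label{sec:products}

Let $\pi=R_1\times\cdots\times R_t$ be irreducible, with $R_j=\Sp(\Delta_j,k_j)$. Its factors may be permuted, and $\pi=\rL(\fm)$ where $\fm$ is the sum of their multisegments. Let $T_j=\nu^{(k_j-1)/2}\Delta_j$ and $B_j=\nu^{(1-k_j)/2}\Delta_j$ be the top and bottom segments of $R_j$. Put
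\[
\fw=\sum_j\nu^{1/2}T_j,\qquad \fv=\sum_j\nu^{-1/2}B_j,\qquad \partial=\nu^{1/2}-\nu^{-1/2}.
\]
The operator $\partial$ is injective on finite formal sums, and $\partial\fm=\fw-\fv$.

By (c), a derivative of $R_j$ only removes a lower part of $T_j$. Hence the highest derivative of $\pi$ has order $h=\sum_j\deg\Delta_j$, and
\[
\pi^-:=\nu^{1/2}\pi^{(h)}=\prod_{k_j\geq2}\Sp(\Delta_j,k_j-1)
\]
is again an irreducible product of essentially Speh representations.

\begin{lem}\label{lem:unlinked}
We have $T_i\not\prec B_j$ for all $i,j$. In particular $\fw$ and $\fv$ have no segment in common.
\end{lem}
\begin{proof}
Suppose $T_i\prec B_j$. Then $i\neq j$, and the irreducible representation $R_j\times R_i$ is a ladder representation. By (c), its derivatives shorten only $T_j$ and $T_i$, and never remove all of $T_i$. So its derivative of order $\deg T_i+\deg T_j$ vanishes, contrary to the Leibniz rule. The last claim follows because $T_i\prec\nu T_i$.
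\end{proof}

\section{Preliminaries on Distinguished Representations}\label{sec:dist}

\subsection{Basic facts}

We record $(H_{p,q},\chi_1\boxtimes\chi_2)$, where $\chi_2=\chi_1^*$, by the pair
\[
(\alpha,\beta)=(\nu^{(p-q)/2}\chi_1,\ \nu^{(q-p)/2}\chi_1).
\]
Together with $n$, this pair determines $p$, $q$ and $\chi$. An $(H_{p,q},\chi)$-distinguished representation is said to \emph{have type $(\alpha,\beta)$}. A representation can have many types. We call a type \emph{symmetric} if $\beta\in\{\alpha,\alpha^*\}$.

The trivial representation of $G_0$ has exactly the types $(\gamma,\gamma)$. The types of $\xi\one_k$ are exactly the pairs \eqref{eq:edges}, as one sees from the cases $q=0$, $p=0$ and $pq\neq0$.

Exchanging the two blocks shows that
\begin{equation}\label{eq:swap}
\pi\text{ has type }(\alpha,\beta)\iff\pi\text{ has type }(\alpha^*,\beta^*).
\end{equation}
Applying $g\mapsto{}^tg^{-1}$ and twisting by $\eta$ shows that
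\begin{equation}\label{eq:dual}
\lambda(\fm)\text{ has type }(\alpha,\beta)\iff\lambda(\fm^*)\text{ has type }(\beta,\alpha).
\end{equation}

Write $\alpha\geq\beta$ if $\alpha\in\nu^{\BZ_{\geq0}}\beta$. In that case put
\[
\fs(\alpha,\beta)=[\nu^{-1/2}\alpha]+[\nu^{-3/2}\alpha]+\dots+[\nu^{1/2}\beta],
\]
which is $0$ if $\alpha=\beta$. For $\alpha\leq\beta$ put $\fs(\alpha,\beta)=\fs(\alpha^*,\beta^*)$; this is the multisegment of $\chi_2\one_{q-p}$. We have $\fs(\beta,\alpha)=\fs(\alpha,\beta)^*$, and therefore
\begin{equation}\label{eq:add}
\fs(\alpha,\gamma)+\fs(\gamma,\beta)=\fs(\alpha,\beta)+\fn+\fn^*
\end{equation}
for some multisegment $\fn$. If $\fm-\fs(\alpha,\beta)$ is $*$-invariant, telescoping gives
\begin{equation}\label{eq:boundary}
\partial(\fm-\fm^*)=[\alpha]+[\alpha^*]-[\beta]-[\beta^*].
\end{equation}

\subsection{The geometric lemma}

\begin{lem}\label{lem:geom}
Let $\sigma_1,\sigma_2$ be representations of finite length of $G_{n_1},G_{n_2}$.
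\begin{enumerate}
\item Suppose that $\sigma_1\times\sigma_2$ has type $(\alpha,\beta)$, and filter the Jacquet modules of $\sigma_1,\sigma_2$ by pure tensors. Then for some $d\geq0$ and some $\gamma$ there are pieces $\tau_1\otimes\tau_2$ of $r_{(n_1-d,d)}\sigma_1$ and $\tau_3\otimes\tau_4$ of $r_{(d,n_2-d)}\sigma_2$ such that $\tau_1$ has type $(\alpha,\gamma)$, $\tau_4$ has type $(\gamma,\beta)$, and $\Hom_{G_d}(\tau_2\otimes\tau_3,\eta\circ\det)\neq0$.
\item If $\sigma_1$ has type $(\alpha,\gamma)$ and $\sigma_2$ has type $(\gamma,\beta)$, then $\sigma_1\times\sigma_2$ has type $(\alpha,\beta)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the geometric lemma in the form of \cite[\S4]{Offen}, with the orbit data of \cite[\S4.4]{Yang}. The $H_{p,q}$-orbits on the Grassmannian are indexed by pairs $(r,s)$; put $d=n_1-r-s$. The $\chi$-equivariant forms on the subquotient attached to $(r,s)$ correspond to forms on $r_{(n_1-d,d)}\sigma_1\otimes r_{(d,n_2-d)}\sigma_2$ that are equivariant under
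\[
H_{r,s}\times G_d^{\mathrm{diag}}\times H_{p-r-d,\,q-s-d}.
\]
By \cite[Lemma 4.3]{Yang}, the character is $\eta\circ\det$ on the middle factor. It is $\nu^a\chi_1\boxtimes\nu^{-a}\chi_2$ on the outer factors, with $a=(p-q+s-r)/2$ and $a=(s-r)/2$ respectively. These are the types $(\alpha,\gamma)$ and $(\gamma,\beta)$ for $\gamma=\nu^{s-r}\alpha$. This gives (1). Orbits with $d=0$ are closed, so their subquotients are quotients. This gives (2).
\end{proof}

The next lemma is a twisted case of a theorem of Blanc and Delorme \cite{BD}; see also \cite{MOY}. We recall their argument in order to include the character.

\begin{lem}\label{lem:open}
Let $\sigma$ be irreducible and let $\tau$ be of finite length and of type $(\alpha,\beta)$. Then $\sigma\times\tau\times\sigma^*$ has type $(\alpha,\beta)$.
\end{lem}
\begin{proof}
Let $k=\deg\sigma$, and let $(H,\chi)=(H_{p,q},\chi)$ correspond to $(\alpha,\beta)$ in the total degree. Over $A=\BC[z^{\pm1}]$ form
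\[
I=(z^{\mathrm{val}\det}\sigma\times\tau\times z^{-\mathrm{val}\det}\sigma^*)|_H\otimes\chi^{-1},
\]
and filter $I$ by the $H$-orbits of flags. A flag and its translate by $\varepsilon=\mathrm{diag}(I_p,-I_q)$ define bigraded pieces $V_{ij}$, $1\leq i,j\leq3$, and $\varepsilon$ exchanges $V_{ij}$ and $V_{ji}$. By Shapiro's lemma, the $H$-homology of the corresponding subquotient is the homology of $(\prod\GL(V_{ij}))^\varepsilon$ with coefficients in a twist of a Jacquet module of the inducing data.

Suppose $e=\dim V_{11}+\dim V_{12}>0$. Consider the central element that is a uniformizer on $V_{11},V_{12},V_{21}$ and the identity elsewhere. It acts on the coefficients by $z^eu$, where $u$ is independent of $z$ and satisfies a nonzero polynomial. It acts trivially on homology. So the homology is killed by a nonzero element of $A$.

The flags with $e=0$ form one open orbit, with stabilizer $G_k\times H_{p-k,q-k}$. Let $I^\circ\subset I$ be the corresponding submodule. Then $H_0(H,I^\circ)$ is a free $A$-module, nonzero by the hypothesis on $\tau$. By the long exact sequence it embeds in $H_0(H,I)$, with cokernel killed by a nonzero element of $A$. Hence there is a nonzero $H$-invariant $A$-linear map $I\to A$. Divide it by the largest possible power of $z-1$ and put $z=1$.
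\end{proof}

\subsection{Bernstein--Zelevinsky derivatives}

\begin{lem}\label{lem:mirabolic}
Suppose that $\pi$ has type $(\alpha,\beta)$, with $q\geq1$. Then for some $i\geq1$ the representation $\nu^{1/2}\pi^{(i)}$ has type $(\nu^{1/2}\alpha,\nu^{(-1)^i/2}\beta)$.
\end{lem}
\begin{proof}
The restriction of $\pi$ to the mirabolic subgroup $P_n$ is filtered by the representations $(\Phi^+)^{i-1}\Psi^+(\pi^{(i)})$ \cite[\S3.5]{BZ}. One of them is $(P_n\cap H_{p,q},\chi)$-distinguished. For $p,q\geq1$, \cite[Proposition 3.7]{Yang}, which follows \cite{Kable,MatM}, states that
\[
\Hom_{P_n\cap H_{p,q}}(\Phi^+\sigma,\chi_1\boxtimes\chi_2)\cong
\Hom_{P_{n-1}\cap H_{q-1,p}}(\sigma,\nu^{-1/2}\chi_2\boxtimes\nu^{1/2}\chi_1).
\]
For $p=0$ the left side vanishes, since $\Psi^-\Phi^+=0$. Apply this $i-1$ times, and recall that $\Psi^+$ twists by $\nu^{1/2}$. If $i=2k+1$, we find that $\nu^{1/2}\pi^{(i)}$ is $(H_{p-k,q-k-1},\chi_1\boxtimes\chi_2)$-distinguished. If $i=2k$, it is $(H_{q-k,p-k},\nu^{-1/2}\chi_2\boxtimes\nu^{1/2}\chi_1)$-distinguished. In view of \eqref{eq:swap}, these are the stated types.
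\end{proof}

\subsection{Relations with Shalika periods}\label{sec:shalika}

Fix a nontrivial character $\psi$ of $F$. An \emph{$\eta$-twisted Shalika period} on a representation of $G_{2m}$ is a linear form on which
$\left(\begin{smallmatrix}g&0\\0&g\end{smallmatrix}\right)\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$
acts by $\eta(\det g)\psi(\mathrm{Tr}\,b)$.

\begin{prop}[Gan; Fang--Sun--Xue]\label{prop:gan}
Let $\pi$ be an irreducible representation of $G_{2m}$. Assume that $\pi$ is generic, or that $|\ex(\gamma)|$ is sufficiently large. Then $\pi$ has type $(\gamma,\gamma)$ if and only if it has a nonzero $\eta$-twisted Shalika period.
\end{prop}
\begin{proof}
Put $\pi'=\pi\otimes(\gamma^*)^{-1}$ and $\mu=\gamma/\gamma^*$. By \cite[Theorem 3.1]{Gan}, $\Hom_{H_{m,m}}(\pi',\mu\boxtimes\one)$ is the space of $\mu$-twisted Shalika periods of the full theta lift $\Theta(\pi'^\vee)$ to $G_{2m}$. By \cite[Corollary 1.5]{FSX}, this lift is $\pi'$ if $L(s,\pi')$ or $L(s,\pi'^\vee)$ is regular at $s=1/2$. That holds for large $|\ex(\gamma)|$, and also for generic $\pi$ by \cite[Proposition 1.6]{FSX}. Now twist back.
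\end{proof}

Thus a segment has one type $(\gamma,\gamma)$ if and only if it has all of them, if and only if it is symplectic. For trivial $\eta$ the next statement follows from \cite{JR}. We give a local proof for every $\eta$.

\begin{prop}\label{prop:selfdual}
A symplectic segment $\Delta$ is self-dual.
\end{prop}
\begin{proof}
A supercuspidal representation of degree $d>1$ has only one nonzero derivative of positive order, namely the $d$-th. If it has a type, Lemma \ref{lem:mirabolic} and \eqref{eq:swap} give $q-p\in\{0,1\}$ and $p-q\in\{0,1\}$. So $p=q$, and its exponent is $0$ by the central character.

First let $\Delta=[\rho]$, of degree $d$, and suppose $\rho\neq\rho^*$. Since $\ex(\rho)=0$, we have $\rho^*\notin\nu^{\BZ}\rho$. By Lemma \ref{lem:open}, $\nu\rho\times\rho\times(\nu\rho)^*$ has a type. Hence so does $\sigma\times(\nu\rho)^*\cong(\nu\rho)^*\times\sigma$, for one of the two constituents $\sigma$ of $\nu\rho\times\rho$. As $(\nu\rho)^*$ has no type, Lemma \ref{lem:geom}(1), applied in both orders, shows that both tensor factors of $r_{(d,d)}\sigma$ are $\nu\rho$. But $r_{(d,d)}\sigma$ is $\rho\otimes\nu\rho$ or $\nu\rho\otimes\rho$, a contradiction.

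Now let $\Delta=[\rho,\rho']$ with $\rho\neq\rho'$. The central character gives $\ex(\rho')>0$. For large $|\ex(\gamma)|$, the representation $\rho'$ has no type $(\gamma',\gamma)$. The representation $[\rho,\nu^{-1}\rho']\times\rho'$ has type $(\gamma,\gamma)$, because its quotient $\Delta$ does. Lemma \ref{lem:geom}(1) now gives $\rho'=\rho^*$.
\end{proof}

\section{Distinction of Standard Modules}\label{sec:standard}

We prove Theorem \ref{thm:standard} in the following form.

\begin{thm}\label{thm:std}
The module $\lambda(\fm)$ has type $(\alpha,\beta)$ if and only if $\fm=\fm_0+\fs(\alpha,\beta)$ with $\fm_0$ a symplectic multisegment.
\end{thm}
\begin{proof}
Both directions are by induction on the degree.

Suppose $\fm$ has the stated form. Divide $\fm_0$ into pairs and symplectic segments, and choose a segment of $\fm$ whose mean exponent has maximal absolute value. If it belongs to a pair, then $\lambda(\fm)=\Delta\times\lambda(\fm')\times\Delta^*$ and Lemma \ref{lem:open} applies. If it is a symplectic segment, all mean exponents vanish, so it can be placed first. If it belongs to $\fs(\alpha,\beta)$, it is either the first term of $\fs(\alpha,\beta)$ and can be placed first, or the last term and can be placed last. In these cases Lemma \ref{lem:geom}(2) applies.

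Conversely, let $\lambda(\fm)$ have type $(\alpha,\beta)$. If $pq=0$, then $\rL(\fm)$ is a character and $\fm=\fs(\alpha,\beta)$. Assume $pq\neq0$. We always order segments so that the exponents of their ends are nonincreasing. Passing to upper parts preserves this order.

\emph{Step 1. Every element of $\fs(\alpha,\beta)$ is the end of a segment of $\fm$, and also the beginning of one.}
By \eqref{eq:swap} we may assume $\alpha\geq\beta$. By Lemma \ref{lem:mirabolic} and (a), some $\lambda(\nu^{1/2}\fn)$ has type $(\nu^{1/2}\alpha,\nu^{\pm1/2}\beta)$, where $\fn$ has smaller degree and consists of upper parts of segments of $\fm$. By induction $\nu^{1/2}\fn$ contains $\fs(\nu^{1/2}\alpha,\nu^{\pm1/2}\beta)$, which contains $\nu^{1/2}\fs(\alpha,\beta)$. This proves the claim about ends. The claim about beginnings follows from \eqref{eq:dual}.

If $\fm$ is a single segment, its degree is at least $2$. Step 1 then forces $\alpha=\beta$, so the segment is symplectic. Assume from now on that $\fm=\Delta_1+\dots+\Delta_t$ with $t\geq2$.

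\emph{Step 2. Removal of the last segment.}
Let $e$ be the least exponent of an end in $\fm$, and $b$ the greatest exponent of a beginning. Duality \eqref{eq:dual} changes the sign of $b+e$, so we may assume $b\leq-e$. By Step 1,
\begin{equation}\label{eq:range}
e\leq\ex(\xi)\leq-e\qquad\text{for every }[\xi]\text{ in }\fs(\alpha,\beta).
\end{equation}
Apply Lemma \ref{lem:geom}(1) to $(\Delta_1\times\cdots\times\Delta_{t-1})\times\Delta_t$. We get cuts and a character $\gamma$ such that $\prod_{j<t}\Delta_j^\up$ has type $(\alpha,\gamma)$, $\Delta_t^\dn$ has type $(\gamma,\beta)$, and $(\Delta_t^\up)^*$ is the disjoint union of the $\Delta_j^\dn$, $j<t$. If $\Delta_t^\up$ is empty, we conclude by induction and \eqref{eq:add}.

Otherwise $(\Delta_t^\up)^*$ begins at exponent $-e$. Every nonempty $\Delta_j^\dn$ begins at exponent at most $-e$. So exactly one $\Delta_j^\dn$ with $j<t$ is nonempty, and it equals $(\Delta_t^\up)^*$. By induction,
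\begin{equation}\label{eq:rest}
\fm-\Delta_t-\Delta_j+\Delta_j^\up=\fm_0'+\fs(\alpha,\gamma)
\end{equation}
with $\fm_0'$ symplectic. The ends in $\fm_0'$ have exponent at least $e$, and $\fm_0'$ is $*$-invariant. So its beginnings have exponent at most $-e$. Consequently $\Delta_j^\up$ is either empty or a term of $\fs(\alpha,\gamma)$ of exponent greater than $-e$.

Also by induction, $\Delta_t^\dn$ is either a symplectic segment or equal to $\fs(\gamma,\beta)$. In the first case $\Delta_t^\up$ begins at exponent at least $1$. Then $e\geq1$, while $\Delta_j^\dn$ ends at exponent at most $-1$ and $\Delta_j$ ends at exponent at most $0$. This contradicts the choice of $e$. So $\Delta_t^\dn=\fs(\gamma,\beta)$, and two cases remain.

If $\Delta_t^\dn$ is empty, then $\gamma=\beta$, and $\Delta_j^\up$ is empty by \eqref{eq:range}.

If $\Delta_t^\dn=[\xi]$, then $\ex(\xi)<e$, so $[\xi]$ is not in $\fs(\alpha,\beta)$. By \eqref{eq:add}, $\fs(\alpha,\gamma)=\fs(\alpha,\beta)+[\xi^*]$. Since $\ex(\xi^*)>-e$, the segment $[\xi^*]$ does not occur in $\fm$. By \eqref{eq:rest} it must be $\Delta_j^\up$.

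In both cases $\Delta_j=\Delta_t^*$ and $\fm=\fm_0'+\Delta_t+\Delta_t^*+\fs(\alpha,\beta)$.
\end{proof}

\section{Distinction of Highest Derivatives}\label{sec:descent}

In this section $\pi$ is an irreducible product of essentially Speh representations, of type $(\alpha,\beta)$. We assume that $\pi$ is not one dimensional, so that $pq\neq0$. We keep the notation of \S\ref{sec:products}. Our aim is the following result.

\begin{prop}\label{prop:descent}
After replacing $(\alpha,\beta)$ by $(\alpha^*,\beta^*)$ if necessary, $\pi^-$ has type $(\nu^{1/2}\alpha,\nu^{(-1)^h/2}\beta)$, and this type is symmetric if $(\alpha,\beta)$ is.
\end{prop}

\subsection{An identity of supports}

\begin{lem}\label{lem:defect}
Put $D=\fw^*-\fv$. If $(\alpha,\beta)$ is symmetric, then $D=0$. Otherwise $D=[x^*]-[y]$, where $x\in\{\alpha,\alpha^*\}$, $y\in\{\beta,\beta^*\}$, $[x]$ occurs in $\fw$, and $[y]$ occurs in $\fv$.
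\end{lem}
\begin{proof}
By Theorem \ref{thm:std} and \eqref{eq:boundary},
\[
D+D^*=\partial(\fm-\fm^*)=[\alpha]+[\alpha^*]-[\beta]-[\beta^*].
\]
Write $D=D_+-D_-$, where $D_\pm$ are multisegments with no common segment. Then $D_+^*\leq\fw$ and $D_-\leq\fv$, so $D_+^*$ and $D_-$ have no common segment by Lemma \ref{lem:unlinked}. Thus $D_++D_+^*$ and $D_-+D_-^*$ are the positive and negative parts of the right side. The lemma follows.
\end{proof}

We now view cuspidal supports as finitely supported functions on $\mathscr C$. In particular a segment is viewed as its indicator function. Call a segment \emph{upper} if it is a nonempty upper part of a segment of $\fw$, and \emph{lower} if it is a nonempty lower part of a segment of $\fv$.

\begin{lem}\label{lem:support}
Let $i$ be as in Lemma \ref{lem:mirabolic}. Put $\kappa=\beta$ if $i$ is even and $\kappa=\beta^*$ if $i$ is odd. There are cuts of the $T_j$ such that $U=\sum_j\nu^{1/2}T_j^\up$ has total degree $h-i$ and
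\begin{equation}\label{eq:key}
U-U^*=[\alpha]-[\kappa]-D
\end{equation}
as functions on $\mathscr C$.
\end{lem}
\begin{proof}
Some irreducible constituent of $\nu^{1/2}\pi^{(i)}$ has type $(\nu^{1/2}\alpha,\nu^{(-1)^i/2}\beta)$. Let $g$ be its support, and $f$ that of $\pi$. By (b) and (c), for suitable cuts we have
\[
g=\nu^{1/2}f-\fw+U=\nu^{-1/2}f-\fv+U.
\]
Using the second expression for $g$ and the first for $g^*$, we get
\[
g-g^*=\nu^{-1/2}(f-f^*)+U-U^*+D.
\]
Theorem \ref{thm:std} and \eqref{eq:boundary} give
\begin{align*}
\partial(f-f^*)&=[\alpha]+[\alpha^*]-[\kappa]-[\kappa^*],\\
\partial(g-g^*)&=[\nu^{1/2}\alpha]+[\nu^{-1/2}\alpha^*]-[\nu^{1/2}\kappa]-[\nu^{-1/2}\kappa^*].
\end{align*}
Hence $\partial(U-U^*+D)=\partial([\alpha]-[\kappa])$, and $\partial$ is injective.
\end{proof}

\subsection{Positivity}

For finitely supported real functions on $\mathscr C$, define the Euler form
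\[
\langle f,g\rangle=\sum_{\rho\in\mathscr C}f(\rho)\bigl(g(\rho)-g(\nu^{-1}\rho)\bigr).
\]
We have $\langle f,g^*\rangle=\langle g,f^*\rangle$. For $f\neq0$ we also have
\[
\langle f,f\rangle=\tfrac12\sum_\rho\bigl(f(\rho)-f(\nu^{-1}\rho)\bigr)^2>0.
\]
For segments $I=[\rho,\rho']$ and $J$, telescoping gives $\langle I,J\rangle=J(\rho')-J(\nu^{-1}\rho)$. This is positive only if $J$ contains the end of $I$ and $I$ contains the beginning of $J$. If $I$ is an upper part of $\nu^{1/2}T_i$ and $J$ is a lower part of $\nu^{-1/2}B_j$, that would imply $T_i\prec B_j$. So by Lemma \ref{lem:unlinked},
\begin{equation}\label{eq:negative}
\langle I,J\rangle\leq0\qquad\text{for $I$ upper and $J$ lower.}
\end{equation}

If $D=0$, let $\mathcal U$ be the set of upper segments. If $D=[x^*]-[y]$, let $\mathcal U$ be the set of upper segments, with $[x]$ removed if $x=x^*$, and with $[y^*]$ added if $y\neq y^*$.

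\begin{lem}\label{lem:positive}
A nonempty sum of members of $\mathcal U$, with repetitions allowed, is never a $*$-invariant function.
\end{lem}
\begin{proof}
It suffices to show that $\langle I,J^*\rangle\leq0$ for all $I,J\in\mathcal U$, since an invariant sum $S$ would then satisfy $\langle S,S\rangle=\langle S,S^*\rangle\leq0$. If $D=0$, the dual of an upper segment is lower, and \eqref{eq:negative} applies.

Let $D=[x^*]-[y]$, and note that $x\neq y^*$. Every member of $\mathcal U$ other than $[y^*]$ is upper. The dual of every member other than $[x]$ is lower, because $\fw^*\leq\fv+[x^*]$ and $[y]\leq\fv$. So \eqref{eq:negative} applies to $\langle I,J^*\rangle=\langle J,I^*\rangle$, unless $I=J=[z]$ with $z\in\{x,y^*\}$. No segment is both upper and lower, so the definition of $\mathcal U$ gives $z\neq z^*$ in that case. Then $\langle[z],[z^*]\rangle\leq0$ directly.
\end{proof}

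\begin{proof}[Proof of Proposition \ref{prop:descent}]
By \eqref{eq:swap}, Lemma \ref{lem:support} applies to both $(\alpha,\beta)$ and $(\alpha^*,\beta^*)$. We show that $U=0$ for one of them. Then $i=h$, so $\pi^-$ has the required type.

Suppose that $(\alpha,\beta)$ is symmetric, and let $U_1,U_2$ be the two functions. By \eqref{eq:key},
\[
U_1-U_1^*\in\{0,[\alpha]-[\alpha^*]\},\qquad U_2-U_2^*\in\{0,[\alpha^*]-[\alpha]\}.
\]
So one of $U_1$, $U_2$, $U_1+U_2$ is $*$-invariant, and it vanishes by Lemma \ref{lem:positive}. We may assume $U_1=0$. Then \eqref{eq:key} gives $\kappa=\alpha$, which shows that the new type is symmetric.

Suppose that $(\alpha,\beta)$ is not symmetric. We may assume $\alpha=x^*$, so that $U-U^*=[y]-[\kappa]$. Let $U_0$ be $U$ with the summands $[x]$ omitted if $x=x^*$, and let $U_0=U$ otherwise. Then $U_0-U_0^*=[y]-[\kappa]$. If $\kappa\neq y$, then $\kappa=y^*\neq y$ and $U_0+[y^*]$ is invariant, contrary to Lemma \ref{lem:positive}. Hence $\kappa=y$, and the same lemma gives $U_0=0$. If $x\neq x^*$, we are done.

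It remains to treat $\alpha=x=x^*$. The segment $[x]$ is upper, hence not lower. As $\fw^*\leq\fv+[x]$, only one segment of $\fw$ ends at $x$, counted with multiplicity. So $U$ is $0$ or $[x]$, and $i\in\{h,h-1\}$. Since $\alpha=\alpha^*$, this argument applies to both $(\alpha,\beta)$ and $(\alpha,\beta^*)$, and it gives $\kappa=y$ for both. Moreover $\beta\neq\beta^*$, for otherwise $\alpha$ and $\beta$ would both have exponent $0$ and would be equal. So the two values of $i$ have opposite parity, and one of them is $h$.
\end{proof}

\section{The Classification}\label{sec:class}

\subsection{The case of Speh representations}

\begin{prop}\label{prop:speh}
If $\Delta$ is symplectic, then $\Sp(\Delta,k)$ has type $(\gamma,\gamma)$ for all $k$ and all $\gamma$.
\end{prop}
\begin{proof}
For odd $k$ we argue as in \cite[Theorem 7.1]{Yang}. The multisegment $\fm$ of $\Sp(\Delta,k)$ is symplectic, so $\lambda(\fm)$ has type $(\gamma,\gamma)$ by Theorem \ref{thm:std}. Each $\fm_j$ in (d) has a unique longest segment, of mean exponent $k/2-j\neq0$. So $\fm_j$ is not $*$-invariant, and $\lambda(\fm_j)$ does not have type $(\gamma,\gamma)$. The period therefore factors through $\Sp(\Delta,k)$.

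Let $k$ be even. By \eqref{eq:swap} we may assume $\ex(\gamma)\leq0$. Put $\alpha=\nu^{-1/2}\gamma$, and apply Lemma \ref{lem:support} to $\Sp(\Delta,k+1)$ with the type $(\alpha,\alpha)$. Then $U-U^*$ is $0$ or $[\alpha]-[\alpha^*]$, so the sum of the exponents in $U$ is at most $0$. But $U$ is an upper part of $\nu^{(k+1)/2}\Delta$, so this sum is positive unless $U=0$. Hence $i=\deg\Delta$, which is even, and $\Sp(\Delta,k)$ has type $(\gamma,\gamma)$.
\end{proof}

\subsection{The general case}

By Proposition \ref{prop:speh} and Lemmas \ref{lem:open} and \ref{lem:geom}(2), the product of a symplectic family, suitably ordered, has type $(\alpha,\alpha)$. The product along a path from $\alpha$ to $\beta$ has type $(\alpha,\beta)$ by Lemma \ref{lem:geom}(2). One more application of that lemma proves the `if' part of Theorem \ref{thm:main}. The `only if' part is contained in the next theorem.

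\begin{thm}\label{thm:necessary}
Let $\pi=R_1\times\cdots\times R_t$ be an irreducible product of essentially Speh representations, of type $(\alpha,\beta)$. Then the $R_j$ can be divided into a symplectic family and a path from $\alpha$ to $\beta$. If the type is symmetric, the path can be chosen to consist of self-dual characters.
\end{thm}
\begin{proof}
We use induction on the degree. If $\pi$ is one dimensional, then $t\leq1$ and the claim follows from \eqref{eq:edges}. The conclusion is unchanged if we replace $(\alpha,\beta)$ by $(\alpha^*,\beta^*)$. So by Proposition \ref{prop:descent} and induction, we may assume that the factors of $\pi^-$ are divided into a symplectic family and a path $Z_1^-,\dots,Z_r^-$ whose vertices $\gamma_0,\dots,\gamma_r$ satisfy
\[
\alpha=\nu^{-1/2}\gamma_0,\qquad\beta=\nu^{\pm1/2}\gamma_r.
\]
If $(\gamma_0,\gamma_r)$ is symmetric, we take all $Z_j^-$ self-dual.

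Write $Z_j^-=\xi_j\one_{l_j}$. The factors of $\pi$ then consist of a symplectic family, the characters $Z_j=\xi_j\one_{l_j+1}$, and some factors $\Sp(\Delta,1)=\Delta$. Let $\fg$ be the multisegment formed by these last factors.

\emph{Step 1. Lifting the path.}
By \eqref{eq:edges}, $Z_j$ leads from $\nu^{\epsilon/2}\gamma_{j-1}$ to $\nu^{-\epsilon/2}\gamma_j$ for the following \emph{allowed} signs $\epsilon$. If $Z_j^-$ is self-dual, both signs are allowed. Otherwise $\epsilon=1$ is allowed if $Z_j^-$ is descending, and $\epsilon=-1$ if it is ascending. Also, the characters $\gamma$ and $\gamma^*$ of $G_1$ lead from $\nu^{1/2}\gamma$ to $\nu^{-1/2}\gamma$ and back, respectively. We call them the \emph{bridges} at $\gamma$.

Start at $\alpha=\nu^{-1/2}\gamma_0$. On reaching $\nu^{\epsilon/2}\gamma_{j-1}$, cross a bridge at $\gamma_{j-1}$ if $\epsilon$ is not allowed for $Z_j$, and then follow $Z_j$. At the end, cross a bridge at $\gamma_r$ if this is needed to reach $\beta$. We obtain a path from $\alpha$ to $\beta$. Let $\fe$ be the multisegment of the bridges used.

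Give the position $\nu^{\epsilon/2}\gamma_j$ the \emph{label} $\gamma_j$ if $\epsilon=-1$, and $\gamma_j^*$ if $\epsilon=1$. The following facts are read off from \eqref{eq:edges}.
\begin{itemize}
\item If $Z_j$ is self-dual, then $\gamma_j=\gamma_{j-1}^*$, and following $Z_j$ does not change the label.
\item If $Z_i$ is not self-dual, the label just after $Z_i$ is $\nu^{-l_i/2}\xi_i$.
\item A bridge is needed before $Z_j$ only if $Z_j$ is not self-dual and the current label is $\nu^{l_j/2}\xi_j$.
\end{itemize}
Lemma \ref{lem:unlinked}, applied to $\pi^-$, gives $\nu^{-l_i/2}\xi_i\neq\nu^{l_j/2}\xi_j$ for all $i,j$. So bridges can occur in only two places. One is just before the first $Z_j$ that is not self-dual, and that bridge lies in $\{\gamma_0,\gamma_0^*\}$. The other is at the end, and that bridge lies in $\{\gamma_r,\gamma_r^*\}$. If the first occurs, then $(\gamma_0,\gamma_r)$ is not symmetric. Thus $\fe$ has at most two terms, and if it has two, they are neither equal nor dual.

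\emph{Step 2. The bridges are factors of $\pi$.}
Let $\Sigma$ be the group generated by the symplectic multisegments. By Proposition \ref{prop:selfdual}, it consists of the $*$-invariant formal sums in which each self-dual nonsymplectic segment has even coefficient. Its nonnegative elements are exactly the symplectic multisegments.

By Theorem \ref{thm:std}, the multisegment of $\pi$ is congruent to $\fs(\alpha,\beta)$ modulo $\Sigma$. The same holds for the total multisegment of the lifted path, by Theorem \ref{thm:std} applied to each character and by \eqref{eq:add}. The multisegment of a symplectic family lies in $\Sigma$. Therefore $\fg-\fe\in\Sigma$.

Let $[\xi]$ be a term of $\fe$. If $\xi\neq\xi^*$, the multiplicity of $[\xi]$ in $\fg$ exceeds that of $[\xi^*]$ by one. If $\xi=\xi^*$, its multiplicity in $\fg$ is odd. So $\fg-\fe$ is nonnegative, hence symplectic. The lifted path therefore consists of factors of $\pi$, and the remaining factors form a symplectic family.

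Finally, suppose that $(\alpha,\beta)$ is symmetric. Then so is $(\gamma_0,\gamma_r)$, by Proposition \ref{prop:descent}. So all $Z_j$ are self-dual, and together they lead from $\alpha$ to a point of $\{\alpha,\alpha^*\}=\{\beta,\beta^*\}$. A final bridge, if present, leads from $\beta^*$ to $\beta$, and is self-dual by \eqref{eq:edges}.
\end{proof}

\subsection{The unitary dual and Shalika periods}

\begin{proof}[Proof of Corollary \ref{cor:unitary}]
By \cite[Theorem D]{Tadic}, $\pi$ is an irreducible product of unitary Speh representations $\sigma$ and of pairs $\nu^c\sigma\times\nu^{-c}\sigma$ with $0<c<1/2$. Sufficiency in each case follows from Theorem \ref{thm:main}. For necessity we apply Theorem \ref{thm:necessary} to this product.

In (1) and (2) the type is symmetric, so we may take a path of self-dual characters. Each of them exchanges $\alpha$ and $\alpha^*$. In (1) we have $\alpha=\nu^{\pm m/2}\xi$ with $m=q-p+2|a|$. By \eqref{eq:edges} the possible characters are the $\xi\one_k$ with $k\in m+2\BZ_{\geq0}$. The parity of $r$ is determined by $\beta=\alpha^*\neq\alpha$ if $p<q$, and by $\beta=\alpha\neq\alpha^*$ if $a\neq0$. In (2) we have $\alpha^*\notin\nu^\BZ\alpha$, so the path is empty.

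In (3), both $\chi_1^p\chi_2^q$ and $\chi_1\chi_2$ are unitary, so $\chi_1$ and $\chi_2$ are unitary. A character $\xi\one_k$ of the path has $\xi\in\nu^{\BZ/2}\chi_1\cup\nu^{\BZ/2}\chi_2$ and $|\ex(\xi)|<1/2$. So $\xi\in\{\chi_1,\chi_2\}$, and $\xi$ is not self-dual. By \eqref{eq:edges}, the only way to leave $\alpha$ is by $\chi_2\one_{q-p}$, which leads to $\beta$. The only way to leave $\beta$ is by its dual $\chi_1\one_{q-p}$, which leads to $\alpha$. Hence the path consists of one copy of $\chi_2\one_{q-p}$ and of dual pairs. We move the pairs to the symplectic family.

In all cases the path consists of unitary factors, so the remaining product $\pi_0$ is unitary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shalika}]
Let $n$ be the degree, and take $\gamma$ with $|\ex(\gamma)|>n/2$ large enough for Proposition \ref{prop:gan}. A nonzero $\eta$-twisted Shalika period exists exactly when the product has type $(\gamma,\gamma)$. No self-dual character of degree at most $n$ leads away from $\gamma$. The claim now follows from Theorems \ref{thm:main} and \ref{thm:necessary}.
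\end{proof}

\end{document}
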